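\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Quantum sheaf cohomology with a group action]{Quantum sheaf cohomology rings on varieties with a group action}
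\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected reductive group $G$ act on a smooth projective variety $X$. Line bundles $L_a$ and elements $B_a$ of the Lie algebra determine a deformation $\mc E_B$ of the tangent bundle. We construct the quantum sheaf cohomology of $\mc E_B$ from stable maps, and prove that it is the equivariant quantum cohomology of $X$ with the equivariant parameter set equal to $\sum c_1(L_a)B_a$. No Fano condition and no linear sigma model is needed. On any flag variety $G/P$ the same ring is given by convergent integrals over uncompactified spaces of maps, and outside a short list of cases the $\mc E_B$ include all small deformations of the tangent bundle. We obtain deformed Toda relations and a deformed quantum Chevalley formula in every Lie type.
\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle $\mc E$ on a smooth projective variety $X$ is \emph{omalous} if $\det\mc E^*\cong K_X$ and $c_2(\mc E)=c_2(T_X)$. Its \emph{polymology} is the algebra $H^*_{\mc E}(X)=\bigoplus H^q(X,\wedge^p\mc E^*)$. The half-twisted $(0,2)$ sigma model predicts that rational curves deform this algebra, at least when $\mc E$ is near $T_X$ \cite{KS,ADE}. The deformation is called quantum sheaf cohomology (QSC). For $\mc E=T_X$ it is small quantum cohomology.

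Katz and Sharpe \cite{KS} proposed to define the correlators by Serre duality on a compactified space of maps $\PP^1\to X$. Donagi, Guffin, Katz and Sharpe \cite{DGKS} carried this out for deformed tangent bundles of toric varieties, confirming relations found in \cite{MM}. Guo, Lu and Sharpe \cite{GLS1} computed the polymology of a generic deformed tangent bundle on a Grassmannian, and conjectured its quantum deformation on the basis of \cite{CGJS,GLS2}. Guo \cite{Guo} extended the physical derivation to flag manifolds of type $A$. These computations of QSC all rest on a gauged linear sigma model, and so on a presentation of $X$ as a quotient of a vector space.

In this paper we work with stable maps instead. Let a connected reductive group $G$ act on $X$, and let $L_1,\dots,L_\rho$ be linearized line bundles with equivariant Chern classes $\ell_a$. Elements $B_1,\dots,B_\rho\in\g$, which need not commute, define a deformation $\mc E_B$ of $T_X$. Our main result, Theorem \ref{main}, is that whenever $\mc E_B$ is a vector bundle its QSC exists, is a flat deformation of the polymology, and is
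\begin{equation}\label{intro}
QH^*_{\mc E_B}(X)=QH^*_G(X)\big/\big\langle f-f(\ell_1B_1+\dots+\ell_\rho B_\rho)\;:\;f\in\C[\g]^G\big\rangle .
\end{equation}
The theorem also expresses every correlator through equivariant Gromov--Witten invariants. The variety $X$ is arbitrary, and its moduli spaces may be singular and obstructed. In physical language, the deformation acts as a twisted mass that depends on the divisor operators. The determinants in the formulas of \cite{MM,CGJS} suggested this interpretation.

As with linear sigma models, the definition requires an extension of the induced sheaves to the boundary of the moduli space. For $X=G/P$ we give a second construction that makes no such choice, and prove that it gives the same ring and correlators (Theorem \ref{intrinsic}). Together with Theorem \ref{moduli}, this determines the QSC of \emph{every} small deformation of the tangent bundle on every flag variety of type $A$, $D$ or $E$, and on all others outside an explicit list. On Grassmannians \eqref{intro} is the ring conjectured in \cite{GLS1}.

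Several ideas come from elsewhere. The use of vector fields to compute cohomology goes back to Carrell and Lieberman \cite{CL}; see \cite{CKP} for its relation with equivariant cohomology. The classes $p_a$ of Section \ref{sec:induced} are versions of those on Givental's graph spaces \cite{Giv}. That instantons correct the differential of a $(0,2)$ model, as they do in Section \ref{sec:instanton}, is familiar in physics \cite{TY}.

The paper is arranged as follows. Section \ref{sec:bundles} defines the bundles $\mc E_B$, and Section \ref{sec:moduli} shows when they exhaust the local moduli on $G/P$. Section \ref{sec:classical} computes the polymology and its trace. Section \ref{sec:induced} defines the correlators, and Section \ref{sec:quantum} proves \eqref{intro}. Section \ref{sec:instanton} contains the second construction, and Section \ref{sec:examples} gives explicit presentations. Section \ref{sec:conclusion} lists what remains open. Appendix \ref{app} compares Grothendieck duality with the virtual fundamental class.

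\section{Deformed tangent bundles}\label{sec:bundles}

We work over $\C$. Let $Z$ be a smooth projective variety, or more generally a smooth proper Deligne--Mumford stack with projective coarse space. Suppose that the connected reductive group $G$ acts on $Z$, and fix linearized line bundles $L_1,\dots,L_\rho$. Let $\widehat Z\to Z$ be the fibre product of the frame bundles of the $L_a^{-1}$. It is a torsor under $(\C^*)^\rho$, whose Lie algebra $\kk$ has coordinates $s=(s_1,\dots,s_\rho)$. The tangent bundle of $\widehat Z$ descends to the Atiyah bundle
\begin{equation}\label{atiyah}
0\to\kk\otimes\mc O\to\mc A_Z\to T_Z\to0 .
\end{equation}
Given a linear map $B:\kk\to\g$, $B(s)=\sum s_aB_a$, let $v_B(s)\in H^0(\mc A_Z)$ be the infinitesimal action of $(s,B(s))\in\kk\oplus\g$ on $\widehat Z$.

\begin{defn}
We call $B$ \emph{nondegenerate} on $Z$ if $v_B(s)$ vanishes nowhere for every $s\ne0$. The \emph{deformed tangent bundle} $\mc E_B$ is then the cokernel in
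\begin{equation}\label{defE}
0\to\kk\otimes\mc O\xrightarrow{v_B}\mc A_Z\to\mc E_B\to0 .
\end{equation}
\end{defn}

The section $v_B(s)$ vanishes at $x$ exactly when the vector field $B(s)$ vanishes at $x$ and acts on each fibre $L_{a,x}$ by $s_a$. The nondegenerate $B$ form a Zariski open subset of $\Hom(\kk,\g)$ containing $0$, and $\mc E_0=T_Z$. By \eqref{atiyah} and \eqref{defE}, $\mc E_B$ is omalous, with a distinguished isomorphism $\det\mc E_B^*\cong K_Z$.

\begin{rem}\label{rem:grass}
For the Grassmannian $G(k,V)$, take $G=GL(V)$ and $L=\det\mc S^*$. Then $\mc A=(V\otimes\mc S^*)/\mathfrak{sl}(\mc S)$, and $\mc E_B$ is the bundle attached to the matrix $B$ in \cite{GLS1}. As shown there, $B$ is degenerate exactly when $k$ of its eigenvalues sum to $-1$. For a toric variety, take the $L_a$ to be a basis of the Picard group and $G$ the group of linear graded substitutions of the Cox variables. Then \eqref{atiyah} is the Euler sequence, and the $\mc E_B$ are the linear deformations of \cite{DGKS}.
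\end{rem}

\section{The moduli on flag varieties}\label{sec:moduli}

In this section $G$ is semisimple, $X=G/P$, and the $L_a$ give a basis of $H^1(X,\Omega)$. Deformations of $T_X$ are studied in \cite{GLS1} for Grassmannians, in \cite{CCH} for quadrics, and in \cite{Pet} for general projective manifolds. The later proofs do not depend on this section.

For each simple factor let $I$ be the set of marked nodes, that is, of simple roots that are not roots of the Levi factor of $P$. We use Bourbaki's numbering. Call the factor \emph{special} if it has type $B_2$ or $G_2$, or if it is one of
\[
B_r\text{ with }I\subset\{r-1,r\}\text{ or }I=\{1,r\},\qquad C_r\text{ with }I\subset\{1,2\},\qquad F_4\text{ with }I=\{4\},
\]
where $r\ge3$.

\begin{thm}\label{moduli}
If $X$ has no special factor, the Kodaira--Spencer map of the family $\mc E_B$ at $B=0$ is surjective. Hence every small deformation of $T_X$ is isomorphic to some $\mc E_B$.
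\end{thm}

\begin{proof}
The extension class of \eqref{atiyah} is given by the $c_1(L_a)$. So, up to sign, the Kodaira--Spencer map is the map
\begin{equation}\label{ks}
\Hom(\kk,\g)=H^1(\g\otimes\Omega)\to H^1(T\otimes\Omega)
\end{equation}
induced by $\g\otimes\mc O\to T$. If it is onto, the classifying map to the Kuranishi space is a submersion, which gives the second claim. Without special factors we have $H^0(T)=\g$ \cite{Dem}, so the K\"unneth formula reduces us to simple $G$.

Let $P$ contain the negative Borel subgroup. The weights of $T$ are then the set $\Psi$ of positive roots whose support meets $I$. For a $P$-module $E$, the multiplicity spaces of $V_\lambda$ in the cohomology of the associated bundle are computed by the BGG complex. It is functorial in $E$, and its $i$-th term is the sum of the weight spaces $E_{w\cdot\lambda}$ over $w$ of length $i$ (see \cite[Section 3]{HV}).

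If $V_\lambda$ occurs in $H^1(T\otimes\Omega)$, then $s_\alpha\cdot\lambda=\gamma-\delta$ with $\alpha$ simple and $\gamma,\delta\in\Psi$. Thus $\lambda=s_\alpha\gamma-(s_\alpha\delta+\alpha)\le s_\alpha\gamma$. It follows that $\lambda$ is the highest root $\theta$, zero, or the highest short root $\theta'$.

\emph{1. The case $\lambda=\theta$.}
The weight $s_\alpha\cdot\theta$ occurs in the fibre of $\g\otimes\Omega$ only as $s_\alpha\theta+(-\alpha)$ with $\alpha$ marked. So the BGG $1$-cochains of $\g\otimes\Omega$ form a space of dimension $\rho$. This is already the multiplicity of $\g$ in $H^1(\g\otimes\Omega)$, so all of them are cocycles. They map onto the $1$-cochains of $T\otimes\Omega$. Hence \eqref{ks} is onto on this component.

\emph{2. The case $\lambda=0$.}
An invariant class is a first order deformation of the action of the lowering operators $f_\alpha$ on the fibre $\bigoplus_{\delta\in\Psi}\C e_{-\delta}$ of $\Omega$, compatible with the weights. It multiplies each nonzero $f_\alpha e_{-\delta}$ by some $1+\epsilon\, c(\delta,\alpha)$. Suppose that $\delta+\alpha$ and $\delta+\alpha'$ are distinct roots. We claim that $\delta+\alpha+\alpha'$ is a root and that
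\begin{equation}\label{square}
c(\delta,\alpha)+c(\delta+\alpha,\alpha')=c(\delta,\alpha')+c(\delta+\alpha',\alpha).
\end{equation}
For orthogonal $\alpha,\alpha'$ this follows from the representation theory of $\mathfrak{sl}_2\times\mathfrak{sl}_2$ and the relation $[f_\alpha,f_{\alpha'}]=0$. For adjacent $\alpha,\alpha'$, inspect the root subsystem of rank at most three in the span of $\alpha,\alpha',\delta$. Up to exchanging $\alpha$ and $\alpha'$, the only possibility is $C_3$ with $\alpha=\varepsilon_1-\varepsilon_2$, $\alpha'=\varepsilon_2-\varepsilon_3$ and $\delta=\varepsilon_2+\varepsilon_3$. There $f_\alpha^2e_{-\delta}=0$ and $\delta+2\alpha+\alpha'$ is a root. The Serre relation therefore gives $f_\alpha f_{\alpha'}e_{-\delta}=2f_{\alpha'}f_\alpha e_{-\delta}$, also after deformation. This proves the claim.

By \eqref{square} and descending induction on height, the sum of $c$ along an ascending path from $\delta$ to $\theta$ depends only on $\delta$. Rescaling the $e_{-\delta}$ by these sums trivializes the deformation. So $H^1(T\otimes\Omega)$ has no invariants.

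\emph{3. The case $\lambda=\theta'\ne\theta$.}
The cokernel of \eqref{ks} embeds in $H^2(\mathfrak p\otimes\Omega)$, where $\mathfrak p=\ker(\g\otimes\mc O\to T)$. Suppose $V_{\theta'}$ occurs there. By Bott's theorem \cite{Bott}, applied to a composition series, some $\mu=w\cdot\theta'$ with $w$ of length two is dominant for the Levi factor and equals $\gamma-\delta$. Here $\delta\in\Psi$, and $\gamma$ is a weight of $\mathfrak p$. If $\gamma$ is positive, its support avoids $I$.

In types $B_r$ and $C_r$, the absolute values of the coordinates of $\mu$ must add up to at most $4$. The following table lists the $\mu$ that pass this test and the $\gamma$ for which $\gamma-\mu$ is a positive root.
\[
\begin{array}{c|l|l|l}
&\mu&\gamma&\text{conclusion}\\ \hline
B_r&\varepsilon_1-\varepsilon_{r-1}-2\varepsilon_r&\varepsilon_1-\varepsilon_r&I=\{r\}\\
&\varepsilon_1-2\varepsilon_{r-1}+\varepsilon_r&\varepsilon_1-\varepsilon_{r-1}&I\subset\{r-1,r\}\\
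&-\varepsilon_1+2\varepsilon_2-\varepsilon_r&\varepsilon_2-\varepsilon_r&I=\{1,r\}\\
&\varepsilon_1-\alpha_i-\alpha_r,\ 2\le i\le r-2&\varepsilon_1+\varepsilon_{i+1},\ \varepsilon_1-\varepsilon_r&\text{impossible}\\ \hline
C_r&-\varepsilon_2+3\varepsilon_3&2\varepsilon_3&I\subset\{1,2\}\\
&2\varepsilon_2-\alpha_i,\ i\ge3&2\varepsilon_2&\text{impossible}
\end{array}
\]
In the impossible rows, dominance forces $i\in I$, while $i$ lies in the support of $\gamma$.

In type $F_4$, write weights by their coefficients in the simple roots, with $\bar1=-1$. The nine $\mu$ are
\[
1200,\quad 122\bar1,\quad 1022,\quad 1102,\quad \bar1132,\quad 0032,\quad 0222,\quad 0230,\quad 1130 .
\]
Since $\gamma>\mu$, the root $\gamma$ is positive with proper support, so $\gamma\le1220$ or $\gamma\le0122$. Only the first two $\mu$ survive, both with $\gamma=1220$. Then $I=\{4\}$. In every case the factor is special.
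\end{proof}

\section{The classical ring and its trace}\label{sec:classical}

\subsection{The Cartan model}
We return to a general $Z$. Integrals over manifolds or fibres of complex dimension $N$ are normalized by $(i/2\pi)^N$, and signs follow the Koszul rule.

We use the equivariant Hodge decomposition (\cite[Theorem 7.3]{Tel}, \cite[Theorem 5.1]{Lil}; the proofs apply equally to orbifolds). It identifies $H^*_G(Z)$ with $\bigoplus H^q([Z/G],\wedge^p\LL_{[Z/G]})$, compatibly with products, pullbacks, Chern classes and integration. This is the cohomology of $\db+\iota_t$ on polynomial maps from $\g\ni t$ to the Dolbeault algebra $A^{*,*}(Z)$ that are equivariant under a maximal compact subgroup. It is free over $H_G=\C[\g]^G$, on lifts of a basis of $H^*(Z)$.

For nondegenerate $B$, consider the differential algebras
\[
\sC=A^{*,*}(Z)[s]\quad\subset\quad\sK=A^{0,*}(Z,\wedge\mc A_Z^*)[s]\quad\supset\quad\sE=A^{0,*}(Z,\wedge\mc E_B^*),
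\]
with $s_a$ of bidegree $(1,1)$ and differential $D=\db+\iota_{v_B(s)}$. The Koszul resolutions associated with \eqref{defE} show that $\sE\subset\sK$ is a quasi-isomorphism. The substitution $t=B(s)$ therefore defines an algebra map
\begin{equation}\label{kappa}
\kappa:H_G^*(Z)\to H(\sC)\to H(\sK)=H^*_{\mc E_B}(Z).
\end{equation}
Algebraically, $\kappa$ is induced by the exterior powers of
\begin{equation}\label{algkappa}
\LL_{[Z/G]}|_Z=[\Omega_Z\to\g^*\otimes\mc O]\longrightarrow[\mc A_Z^*\to\kk^*\otimes\mc O]\simeq\mc E_B^*,
\end{equation}
whose components are the inclusion and $B^*$. This description makes sense on any open set where $v_B$ is injective on fibres.

Choose Hermitian metrics on the $L_a$ invariant under the compact subgroup. The Chern connection forms $\vartheta_a$ are smooth sections of $\mc A_Z^*$ that split \eqref{atiyah}. We have
\begin{equation}\label{theta}
\sK=\sC\otimes\wedge(\vartheta_1,\dots,\vartheta_\rho),\qquad D\vartheta_a=z_a:=s_a-\ell_a .
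\end{equation}
Here $\ell_a$ stands for the equivariant curvature $-(\db+\iota_t)\vartheta_a$ of $L_a$, evaluated at $t=B(s)$.

\subsection{The ring}
Put $R=H_G^*(Z)\otimes_{H_G}\C[s]$, where $f\in H_G$ acts on $\C[s]$ as $f(B(s))$.

\begin{thm}\label{classical}
If $B$ is nondegenerate, then $H(\sC)=R$, the sequence $z_1,\dots,z_\rho$ is regular on $R$, and $\kappa$ induces
\[
H^*_{\mc E_B}(Z)=R/\langle z_1,\dots,z_\rho\rangle=H^*_G(Z)/\langle f-f(B(\ell)):f\in H_G\rangle .
\]
In particular $h^q(\wedge^p\mc E_B^*)=h^{p,q}(Z)$.
\end{thm}

\begin{proof}
Cocycles representing a homogeneous $H_G$-basis of $H_G^*(Z)$ define a $\C[s]$-linear chain map $R\to\sC$. It is a quasi-isomorphism modulo $s$. The $s$-adic filtration is finite in each bidegree, so it is a quasi-isomorphism. When graded by $q-p$, both sides are bounded complexes of free $\C[s]$-modules. Hence the map remains a quasi-isomorphism after setting $s=c\in\kk$.

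Let $c\neq0$. The complex $\sK|_{s=c}$ is acyclic, being the Dolbeault resolution of the Koszul complex of the nowhere vanishing section $v_B(c)$. By \eqref{theta}, it is obtained from $\sC|_{s=c}$ by taking the cones of $z_1,\dots,z_\rho$ in turn. At each stage the cohomology $H$ is a finite dimensional $\C[z]$-module, and $H/z_aH$ injects into the cohomology at the next stage. If $R|_{s=c}$ had nonzero localization at $z=0$, Nakayama's lemma would give the same at every stage, a contradiction. So $R/\langle z\rangle$ is supported at $s=0$ and is finite dimensional.

The graded $\C[s,z]$-module $R$ is finite and free over $\C[s]$, hence Cohen--Macaulay of dimension $\rho$. We have shown that $z$ is a system of parameters, so it is a regular sequence. Now \eqref{theta} gives $H(\sK)=R/\langle z\rangle$, and eliminating $s$ gives the second presentation. The dimensions follow because $s$ and $z$ are both regular sequences of bidegree $(1,1)$.
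\end{proof}

\subsection{The trace}
Let $N=\dim Z$. For $\omega\in\sK$, write its component in $A^{0,N}(\det\mc A_Z^*)[s]$ as $\vartheta_1\cdots\vartheta_\rho\,\omega'$, and set $\mc I(\omega)=\int_Z\omega'$. By Stokes' theorem, $\mc I\circ D=0$. Choose smooth sections $\eta_a$ of $\mc A_Z^*$ with $\eta_a(v_B(s))=s_a$. The Serre trace defined by $\det\mc E_B^*\cong K_Z$ is then
\[
\Tr(\omega)=\mc I(\eta_1\cdots\eta_\rho\,\omega),\qquad\omega\in\sE .
\]
For $j\in\mathbb N^\rho$, we write $[s^j]$ for the coefficient of the monomial $s^j$.

\begin{thm}\label{trace}
Let $\gamma\in H_G^*(Z)$. For all sufficiently small $B$,
\[
\Tr\kappa(\gamma)=\sum_{j\in\mathbb N^\rho}[s^j]\Big(\int_Z\gamma\,\ell^j\Big)\Big|_{t=B(s)} .
\]
\end{thm}

\begin{proof}
Take $B$ so small that the function part of each form $\ell_a$ has modulus less than $1$ when $s$ lies in the closed unit polydisc. On the face $|s_a|=1$ of the polydisc, the forms $D\vartheta_a=s_a-\ell_a$ and $D\eta_a=s_a+\db\eta_a$ are then invertible. Set
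\[
u_a=\vartheta_a/D\vartheta_a,\qquad u_a'=\eta_a/D\eta_a,\qquad\text{so that }Du_a=Du_a'=1 .
\]
For a cocycle $\omega\in\sK$, define
\[
\tau(\omega)=\frac1{(2\pi i)^\rho}\oint_{|s_1|=\dots=|s_\rho|=1}\mc I(u_1\cdots u_\rho\,\omega)\,ds_1\cdots ds_\rho .
\]
A product in which neither $u_b$ nor $u'_b$ appears is holomorphic in $s_b$ on the unit disc, so its contour integral is zero. With $\mc I\circ D=0$, this shows that $\tau(\omega)$ depends only on the class of $\omega$. Moreover,
\[
D(u_1u_1'u_2\cdots u_\rho\,\omega)=(u_1'-u_1)u_2\cdots u_\rho\,\omega+(\text{terms missing some index }b\ge2).
\]
So we may replace $u_1$ by $u_1'$ without changing $\tau$, and then likewise each $u_a$ by $u'_a$.

For $\omega\in\sE$ we use the $u_a'$. As $\db\eta_a$ is nilpotent, we get $\tau(\omega)=\Tr(\omega)$. For a cocycle $\gamma\in\sC$ we use the $u_a$, and get the contour integral of $\int_Z\gamma/\prod_a(s_a-\ell_a)$. Expanding the geometric series proves the theorem.
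\end{proof}

\begin{rem}
The $j$-th term is homogeneous of degree $|j|$ in $B$, so the sum is a Taylor series. When $Z$ is a point, the theorem is MacMahon's master theorem.
\end{rem}

\section{The induced complexes}\label{sec:induced}

Let $X$ be a smooth connected projective $G$-variety, and let $B$ be nondegenerate on $X$. For a curve class $\beta$, let $M=M_\beta$ be the derived stack of genus zero stable maps to $X$ with three markings. It is proper and quasi-smooth of virtual dimension $d=\dim X+c_1(X)\cdot\beta$, and it induces the usual virtual class \cite{STV,BF}.

Embed $X$ equivariantly in a product $Y$ of projective spaces, so that each $L_a$ extends to a linearized line bundle on $Y$. This is possible because $L_a$ is a ratio of very ample linearized bundles. The stack
\[
Z=\Mbar_{0,3}(Y,\beta)\times X^3
\]
is smooth and proper, with projective coarse space \cite{FP}. The inclusion and the evaluation maps give an equivariant closed immersion $M\to Z$. It is quasi-smooth, with a normal bundle $\mc N$ of rank $c=\dim Z-d$.

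Let $\pi:\mc C\to Z$ be the universal curve and $\phi:\mc C\to Y$ the universal map. Stabilizing the marked curve gives a map $\st:\mc C\to\PP^1$ that sends the markings to $0,1,\infty$. Define linearized line bundles on $Z$ by the Deligne pairing:
\begin{equation}\label{P}
\mc P_a=\langle\phi^*L_a,\st^*\mc O(1)\rangle,\qquad p_a=c_1^G(\mc P_a)=\pi_*(\phi^*\ell_a\cdot\st^*[\mathrm{pt}]).
\end{equation}
We form $\mc A_Z$ and $v_B$ using the $\mc P_a$.

\begin{lem}
The map $v_B:\kk\otimes\mc O\to\mc A_Z$ is injective at every point of $M$.
\end{lem}

\begin{proof}
For $y\in\PP^1$, let $Z_y\subset Z$ be the invariant open set where $\st$ is an isomorphism over $y$. These sets cover $Z$. On $Z_y$ there is an equivariant evaluation map $\ev_y$ to $Y$, and $\mc P_a\cong\ev_y^*L_a$ equivariantly. Its differential $\mc A_Z\to\ev_y^*\mc A_Y$ takes $v_B(s)$ to $v_B(s)$. Points of $M$ are mapped into $X$, where $v_B(s)$ does not vanish for $s\neq0$.
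\end{proof}

So the cokernel $\mc F^0$ of $v_B$ is a vector bundle near $M$, with $\det\mc F^{0*}\cong K_Z$. Compose the conormal map $\mc N^*\to\LL_{[Z/G]}|_M$ with \eqref{algkappa}, and dualize. This gives the \emph{induced complex}
\[
\mc F_\beta=[\,\mc F^0|_M\xrightarrow{J}\mc N\,],
\]
of rank $d$. It is the cone of $v_B:\kk\otimes\mc O\to\mc A_M$, where $\mc A_M=[\mc A_Z|_M\to\mc N]$ is the Atiyah complex of the $\mc P_a$ on $M$.

On the open set where the domain is $\PP^1$, we have $\mc P_a=\ev_i^*L_a$ for each marking and $T_M=R\pi_*\phi^*T_X$. Since $R\pi_*\mc O=\mc O$, it follows that $\mc A_M=R\pi_*\phi^*\mc A_X$ there. So on this open set
\[
\mc F_\beta=R\pi_*\phi^*\mc E_B,
\]
and $\kappa(\ev_i^*\alpha)$ is the pullback of the polymology class $\kappa(\alpha)$. Thus $\mc F_\beta$ extends the induced sheaves of \cite{KS}, and $\det\mc F_\beta^*$ is the virtual canonical bundle $K_M=K_Z|_M\otimes\det\mc N$. Grothendieck duality gives a trace $H^d(M,K_M)\to\C$ (Appendix \ref{app}).

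\begin{defn}\label{corr}
For $\gamma\in H_G^*(Z)$, let $\tr_\beta(\gamma)$ be the trace of the component in $H^d(M,K_M)$ of
\[
\kappa(\gamma)|_M\wedge(\wedge^cJ),\qquad\text{where }\wedge^cJ\in H^0(M,\wedge^c\mc F^{0*}\otimes\det\mc N).
\]
The \emph{correlator} of $\alpha_1,\alpha_2,\alpha_3\in H^*_G(X)$ is
\[
\langle\alpha_1,\alpha_2,\alpha_3\rangle=\sum_\beta q^\beta\,\tr_\beta(\alpha_1\times\alpha_2\times\alpha_3).
\]
It lies in the completed monoid algebra $\Lambda$ of effective curve classes.
\end{defn}

The factor $\wedge^cJ$ plays the part of the four-fermion term of \cite{KS}. The algebra $H_G^*(X)$ maps onto the polymology by Theorem \ref{classical}. It serves as the space of operators, as the symmetric algebra of $H^1(\mc E^*)$ does in \cite{DGKS}.

\begin{thm}\label{virtrace}
For fixed $\gamma$, the number $\tr_\beta(\gamma)$ is a regular function on the set of $B$ that are nondegenerate on $X$. Near $B=0$,
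\[
\tr_\beta(\gamma)=\sum_{j}[s^j]\Big(\int_{[M_\beta]^{\vir}}\gamma\,p^j\Big)\Big|_{t=B(s)} .
\]
In particular the correlators do not depend on the embedding $X\subset Y$.
\end{thm}

\begin{proof}
Let $B$ vary in an affine open set $U$ of the nondegenerate locus. The bundle $\mc F^0|_M$ and the map \eqref{algkappa} are defined over $M\times U$. The class whose trace we take thus comes from $H^d(M,K_M)\otimes\mc O(U)$, which proves regularity.

A small $B$ is nondegenerate on all of $Z$. Let $\cl\in H_G^{2c}(Z)$ be the cycle class of $[M/G]$ defined in Appendix \ref{app}. By the construction of $J$, the Gysin image of $\wedge^cJ$ in $H^c(Z,\wedge^c\mc F^{0*})$ is $\kappa(\cl)$. The projection formula gives $\tr_\beta(\gamma)=\Tr\kappa(\gamma\cdot\cl)$. Now apply Theorem \ref{trace} to $Z$ and the $\mc P_a$, and then Lemma \ref{cycle}.
\end{proof}

\section{The quantum ring}\label{sec:quantum}

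Let $QH_G^*(X)=(H_G^*(X)\widehat\otimes\Lambda,*)$ be the small equivariant quantum cohomology ring. In this section polynomials in the $\ell_a$ are evaluated with the product $*$. The next lemma is the reason for the choice \eqref{P}.

\begin{lem}\label{insert}
For every $j\in\mathbb N^\rho$,
\[
\sum_\beta q^\beta\int_{[M_\beta]^{\vir}}(\alpha_1\times\alpha_2\times\alpha_3)\,p^j=\int_X\alpha_1*\alpha_2*\alpha_3*\ell^{j}.
\]
\end{lem}

\begin{proof}
For $j=0$ this is the definition of $*$, together with its Frobenius property. By induction, it suffices to show that one more factor $p_a$ on the left has the same effect as replacing $\alpha_1$ by $\alpha_1*\ell_a$.

The universal curve over $M_\beta$ is $\Mbar_{0,4}(X,\beta)$, its virtual class is the flat pullback, and $\st$ is the forgetful map to $\Mbar_{0,4}$. In \eqref{P}, represent $[\mathrm{pt}]$ by the boundary point $(14|23)$. By the splitting axiom \cite{Beh}, the integral with the extra $p_a$ becomes a sum of virtual integrals over $M_{\beta'}\times_XM_{\beta''}$ with $\beta'+\beta''=\beta$. The first curve carries $\alpha_1$ and $\ell_a$. The second carries $\alpha_2$ and $\alpha_3$.

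On this locus, stabilization with respect to the markings $1,2,3$ contracts the first curve to a point. On the second curve it is the stabilization with respect to the node and the markings $2,3$. By \eqref{P}, each remaining $p_b$ therefore restricts to the class $p_b$ of $M_{\beta''}$. Summing over $\beta'$ produces $\alpha_1*\ell_a$ at the node.
\end{proof}

Following \cite{DGKS}, we divide the operators by those that the correlators do not see.

\begin{defn}
Let $QH^*_{\mc E_B}(X)$ be the quotient of $H_G^*(X)\widehat\otimes\Lambda$ by the set of $\alpha$ with $\langle\alpha,\cdot,\cdot\rangle=0$.
\end{defn}

\begin{thm}\label{main}
Let $X$ be a smooth connected projective $G$-variety and let $B$ be nondegenerate. Let $I_B\subset QH_G^*(X)$ be the closed ideal generated by the elements $f-f(B(\ell))$, $f\in\C[\g]^G$.
\begin{enumerate}
\item We have $QH^*_{\mc E_B}(X)=QH_G^*(X)/I_B$. This is a free $\Lambda$-module of rank $\dim H^*(X)$, and its reduction at $q=0$ is the polymology algebra of $\mc E_B$.
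\item The pairing $\langle\cdot,\cdot,1\rangle$ on it is perfect, and $\langle\alpha_1,\alpha_2,\alpha_3\rangle=\langle\alpha_1*\alpha_2,\alpha_3,1\rangle$. So the product defined by the correlators is the one induced by $*$. In particular it is associative.
\item The coefficient of each $q^\beta$ in a correlator is a rational function of $B$, regular off the degenerate locus. Its Taylor series at $B=0$ is given by
\[
\langle\alpha_1,\alpha_2,\alpha_3\rangle=\sum_{j\in\mathbb N^\rho}[s^j]\Big(\int_X\alpha_1*\alpha_2*\alpha_3*\ell^j\Big)\Big|_{t=B(s)} .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (3) follows from Theorem \ref{virtrace} and Lemma \ref{insert}. The same two results show that, for any polynomial $g$,
\begin{equation}\label{key}
\sum_\beta q^\beta\tr_\beta\big((\alpha_1\times\alpha_2\times\alpha_3)\,g(p)\big)=\langle\alpha_1*\alpha_2*\alpha_3*g(\ell),1,1\rangle .
\end{equation}
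Indeed, the coefficients of $q^\beta$ on the two sides are regular functions on an irreducible variety, and they agree near $B=0$. Taking $g=1$ gives the identity in (2).

For small $B$, Theorem \ref{classical} applied to $Z$ gives $\kappa(f-f(B(p)))=0$. Hence $\tr_\beta$ vanishes on the multiples of $f-f(B(p))$. By regularity this holds for all nondegenerate $B$. By \eqref{key}, the correlators therefore vanish when one argument lies in $I_B$.

Next we determine the quotient. Let $\Lambda_m$ be the finite dimensional quotient of $\Lambda$ by the classes of degree greater than $m$ with respect to an ample divisor. Give $R\otimes\Lambda_m$ the quantum product. Eliminating $s$ shows that
\[
(H_G^*(X)\otimes\Lambda_m)/I_B=(R\otimes\Lambda_m)/\langle s_a-\ell_a\rangle .
\]
The right side is the zeroth homology of the Koszul complex of the commuting operators $(s_a-\ell_a)*$. This is a complex of free $\Lambda_m$-modules, and at $q=0$ it resolves $H^*_{\mc E_B}(X)$ by Theorem \ref{classical}. Lift a basis of $H^*_{\mc E_B}(X)$ to $H_G^*(X)$. The lifts define a chain map from $H^*_{\mc E_B}(X)\otimes\Lambda_m$ to the Koszul complex. It is a quasi-isomorphism modulo the nilpotent maximal ideal, hence a quasi-isomorphism. Passing to the limit in $m$, the lifts form a $\Lambda$-basis of $QH_G^*(X)/I_B$.

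Finally, $M_0=X$ and $\mc F_0=\mc E_B$. The constant term of the correlator is $\Tr\kappa(\alpha_1\alpha_2\alpha_3)$, as one also sees by comparing Theorems \ref{trace} and \ref{virtrace}. So the pairing on $QH^*_G(X)/I_B$ reduces at $q=0$ to Serre duality, and is perfect. Therefore $I_B$ is the whole null space of the correlators.
\end{proof}

\section{The instanton complex of a flag variety}\label{sec:instanton}

Let $X=G/P$. We now construct QSC directly from the Dolbeault complex of $\mc E_B$, without the bundles $\mc P_a$ and without lifting operators to $H_G^*(X)$. Every nonzero effective class has $c_1(X)\cdot\beta\ge2$. We give $q^\beta$ the bidegree $(c_1\cdot\beta,c_1\cdot\beta)$, and use the polynomial ring $\C[q]$ in place of $\Lambda$.

\subsection{The operations}
Let $\mc W$ be one of the globally generated bundles $\mc E_B$, $\mc A_X$, $T_X$. For $m=1,2$, let $M=\Mbar_{0,m+1}(X,\beta)$ with markings $x_0,\dots,x_m$, where $\beta\neq0$ if $m=1$. It is smooth with normal crossing boundary \cite{FP}. By homogeneity, $\ev_0$ is a locally trivial fibration, compatibly with the boundary. There is an exact sequence of vector bundles
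\begin{equation}\label{FF}
0\to F'\to F\to\ev_0^*\mc W\to0,\qquad F=\pi_*\phi^*\mc W,\quad F'=\pi_*(\phi^*\mc W(-x_0)).
\end{equation}
Since $\mc O(-x_0)$ has no cohomology on the fibres of $\pi$, the sequences \eqref{atiyah} and \eqref{defE} identify the bundles $F'$ for the three choices of $\mc W$. Their rank is $c_1\cdot\beta$. For $\mc W=T_X$, the bundle $F'$ is the relative tangent bundle of the smooth map $M\to X\times\mathfrak M$, where $\mathfrak M$ is the stack of prestable $(m+1)$-pointed rational curves. So in all three cases
\begin{equation}\label{anomaly}
K_{M/X}\cong K_{\mathfrak M}\otimes\det F'^*.
\end{equation}

Let $b:\wedge F^*\to\det F'^*\otimes\ev_0^*\wedge\mc W^*$ be the Berezin integral along $F'$, that is, the projection to the top graded piece of the filtration defined by \eqref{FF}. The locus of smooth curves in $\mathfrak M$ is a point for $m=2$. For $m=1$ it is the classifying stack of $\C^*$, whose canonical line is $\mathrm{Lie}\,\C^*$. Define rational sections of $K_{\mathfrak M}$ by $\nu_2=1$ and $\nu_1=\xi=z\partial_z$, where $z(x_1)=0$ and $z(x_0)=\infty$. For $\omega_i\in A^{0,*}(X,\wedge\mc W^*)$, put
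\begin{equation}\label{mu}
\mu_m(\omega_1,\dots,\omega_m)=\sum_\beta q^\beta\int_{M/X}\nu_m\cdot b(\ev_1^*\omega_1\wedge\dots\wedge\ev_m^*\omega_m).
\end{equation}
Here $\ev_i^*\omega_i$ takes values in $\wedge F^*$ through $F\to\ev_i^*\mc W$, and we integrate over maps with smooth domain. The sum is finite, because $b$ lowers the exterior degree by $c_1\cdot\beta$. Only $\mc W$ and the isomorphism \eqref{anomaly} enter the definition.

\begin{lem}\label{ops}
The integrals \eqref{mu} converge absolutely to smooth forms. There is a sign $\epsilon$ such that $Q=\db-\epsilon\mu_1$ has square zero and is a derivation of $\mu_2$. For $v\in H^0(\mc W)$, the contraction $\iota_v$ anticommutes with $Q$ and is a derivation of $\mu_2$.
\end{lem}

\begin{proof}
The integrand is obtained from a smooth form by applying $\nu_m$ times the holomorphic bundle map
\[
e:\bigotimes_{i\ge1}\ev_i^*\wedge\mc W^*\to\det F'^*\otimes\ev_0^*\wedge\mc W^* .
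\]
We find the poles of $\nu_me$ at a general point of each boundary divisor. Let $u$ be the parameter that smooths the node.

\emph{1. One component is unmarked.}
Fix a coordinate on the marked component, and let $y$ be the position of the node. With this coordinate fixed, $\mathfrak M$ is locally the quotient of the $(y,u)$-plane by the affine group of the tail, acting through $u\partial_y$ and $u\partial_u$. The determinant of these vector fields is $u^2$, so $\nu_m$ has a double pole. If the tail has class $\beta'$, the sections of $\phi^*\mc W$ supported on it form a subbundle of $F'|_{u=0}$ of rank $c_1\cdot\beta'\ge2$. Extend two independent such sections to part of a local frame of $F'$. Their values at the markings are divisible by $u$, so $e$ is divisible by $u^2$. Hence there is no pole.

\emph{2. Both components are marked.}
Call the component containing $x_0$ outer, and the other inner. Locally $\mathfrak M=[\mathbb A^1_u/H]$, where the torus $H$ rotates the components with two special points. When present, the generators $\xi_{\rm out}$ and $\xi_{\rm in}$ act on $u$ with weights $1$ and $-1$. For $m=1$ both are present and $\xi=\xi_{\rm out}+\xi_{\rm in}$. For $m=2$ exactly one is present. Therefore
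\begin{equation}\label{res}
\nu_1=\frac{du}u\otimes\xi_{\rm out}\wedge\xi_{\rm in},\qquad
\nu_2=\frac{du}u\otimes\xi_{\rm out}\quad\text{or}\quad\nu_2=-\frac{du}u\otimes\xi_{\rm in}.
\end{equation}

So the integrand has only simple poles along a relative normal crossing divisor. This proves convergence and smoothness. By Stokes' theorem, $[\db,\mu_m]$ is the sum of the integrals of the residues along the divisors of the second kind, times a sign $\epsilon$ that depends only on conventions. Such a divisor is $M_{\rm out}\times_XM_{\rm in}$. On it we have
\[
0\to F'_{\rm in}\to F'\to F'_{\rm out}\to0,
\]
compatibly with \eqref{anomaly}. Both the Berezin integral and the fibre integral can thus be taken first over the inner curve and then over the outer one. By \eqref{res},
\[
[\db,\mu_1]=\epsilon\,\mu_1\mu_1,\qquad[\db,\mu_2]=\epsilon\big(\mu_1\mu_2-\mu_2(\mu_1\otimes1+1\otimes\mu_1)\big).
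\]
These are the assertions about $Q$.

A section $v$ of $\mc W$ pulls back to a section of $F$ whose value at each marking is $v$. Contraction with it is a derivation that commutes with $b$, up to the Koszul sign. This gives the last assertion.
\end{proof}

\subsection{The comparison}
Extend the Serre trace $\C[q]$-linearly to $\sE[q]$. It vanishes on the image of $Q$, since $\mu_1$ lowers the exterior degree.

\begin{thm}\label{intrinsic}
Let $X=G/P$ and let $B$ be nondegenerate. The cohomology of $(\sE[q],Q)$, with the product $\mu_2$, is isomorphic to $QH^*_G(X)/I_B$ as a graded $\C[q]$-algebra. The isomorphism is the identity of the polymology at $q=0$. If $Q$-cocycles $\omega_i$ represent the classes of $\alpha_i$, then
\begin{equation}\label{KSint}
\langle\alpha_1,\alpha_2,\alpha_3\rangle=\sum_\beta q^\beta\int_{\mathrm{Mor}_\beta(\PP^1,X)}\ev_1^*\omega_1\wedge\ev_2^*\omega_2\wedge\ev_0^*\omega_3 .
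\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{ops} for $\mc W=\mc A_X$, the operator $Q+\iota_{v_B(s)}$ is a differential on $\sK[q]$ and a derivation of $\mu_2$. Let $H$ be its cohomology. Since the three bundles share the same $F'$, the inclusions
\[
\sC[q]\subset\sK[q]\supset\sE[q]
\]
commute with $\mu_1$ and $\mu_2$. The $q$-adic filtration is finite in each bidegree, so the right inclusion is still a quasi-isomorphism. By Theorem \ref{classical}, the polymology lies in bidegrees $(p,p)$. The spectral sequence of the filtration therefore degenerates. So $H$ is free over $\C[q]$ and reduces to the polymology at $q=0$.

Now take $\mc W=T_X$. For $m=1$, the rotation $\xi$ gives a nonzero element of $F'$ that vanishes at $x_1$, so $\mu_1=0$ on $\sC[q]$. For $m=2$, the bundle $F$ is the tangent bundle of $\mathrm{Mor}_\beta(\PP^1,X)$, and \eqref{mu} is ordinary integration of forms along the fibres. Hence $H(\sC[q])$ is $R[q]$ with the quantum product.

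We obtain a multiplicative map $R[q]\to H$. It is onto at $q=0$, hence onto. Since $\mu_1$ lowers the exterior degree by at least two, $\mu_1(\vartheta_a)=0$. Thus $(Q+\iota_{v_B(s)})\vartheta_a=s_a-\ell_a$, and the map factors through $R[q]/\langle s_a-\ell_a\rangle=QH_G^*(X)/I_B$. By Theorem \ref{main} this is a surjection of free modules of equal rank, so it is an isomorphism.

The functionals $\Tr$ and $\langle\cdot,1,1\rangle$ are $\C[q]$-linear, lower the bidegree by $(\dim X,\dim X)$, and agree at $q=0$. There is a basis in bidegrees $(p,p)$ with $p\le\dim X$, so they are equal.

It remains to prove \eqref{KSint}. For $\beta\ne0$, the map $(\ev_1,\ev_2)$ factors through $\Mbar_{0,2}(X,\beta)$, which has smaller dimension. So $\ev_1^*\omega\wedge\ev_2^*\omega'$ has no component of top Dolbeault degree, and $\Tr\mu_2(\omega,\omega')=\Tr(\omega\wedge\omega')$. Therefore
\[
\langle\alpha_1,\alpha_2,\alpha_3\rangle=\Tr\mu_2(\mu_2(\omega_1,\omega_2),\omega_3)=\Tr(\mu_2(\omega_1,\omega_2)\wedge\omega_3),
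\]
which is the right side of \eqref{KSint}.
\end{proof}

\section{Explicit presentations}\label{sec:examples}

By Theorem \ref{main}, any description of $QH_G^*(X)$ gives one of QSC. We record three. Throughout, $B$ is nondegenerate. In the first two, $G$ is simply connected and semisimple, and the $L_a$ are the fundamental line bundles.

\subsection{Complete flag varieties}
For $f\in\C[\g]^G$, let $H_f(\ell,q)$ be the integral of motion of the Toda lattice of the Langlands dual group that reduces to $f(\sum\ell_a\alpha_a^\vee)$ at $q=0$. The Hamiltonian is normalized as
\[
\sum_{a,b}(\alpha_a^\vee,\alpha_b^\vee)\ell_a\ell_b-\sum_a(\alpha_a^\vee,\alpha_a^\vee)q_a .
\]
Kim \cite[Section 6]{Kim2} proved that the equivariant quantum cohomology of the complete flag variety is $\C[\ell,q]$, with $f$ acting as $H_f$. Theorem \ref{main} now gives the following.

\begin{cor}
Let $X$ be the complete flag variety of $G$, and let $f_1,\dots,f_\rho$ generate $\C[\g]^G$. Then
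\[
QH^*_{\mc E_B}(X)=\C[\ell_1,\dots,\ell_\rho,q_1,\dots,q_\rho]\big/\big\langle H_{f_i}(\ell,q)-f_i(\textstyle\sum_a\ell_aB_a)\big\rangle .
\]
\end{cor}

For $SL_n$, consider the tridiagonal matrix with diagonal $\ell_1,\ell_2-\ell_1,\dots,-\ell_{n-1}$, superdiagonal entries $1$ and subdiagonal entries $-q_a$. The relations say that it has the same characteristic polynomial as $\sum\ell_aB_a$.

\subsection{The Chevalley formula}
Let $X$ be any $G/P$, and suppose that $B$ takes values in the Lie algebra of a maximal torus. In Picard rank one this holds for generic $B$, after conjugation. Replacing $G$ by the torus changes neither $R$ nor QSC. Let $\sigma_w$ be the equivariant class of the Schubert variety whose open cell contains the fixed point $w$. Mihalcea \cite{Mih} proved that
\begin{equation}\label{chev}
\ell_a*\sigma_w=(\ell_a|_w)\,\sigma_w+C_a(w),
\end{equation}
where $C_a(w)$ is the $\mathbb Z[q]$-combination of Schubert classes given by the ordinary quantum Chevalley formula. Let $M_w$ be the $\rho\times\rho$ matrix with entries $(M_w)_{ab}=\delta_{ab}-(\ell_a|_w)(B_b)$. It is invertible because $v_B$ is injective at $w$.

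\begin{cor}
The classes $\sigma_w$ form a $\C[q]$-basis of $QH^*_{\mc E_B}(G/P)$, and in this ring
\[
\ell_a*\sigma_w=\sum_b(M_w^{-1})_{ab}\,C_b(w).
\]
\end{cor}

\begin{proof}
Modulo $I_B$, the weight $\ell_a|_w$ equals $\sum_b(\ell_a|_w)(B_b)\,\ell_b$. Substitute this in \eqref{chev} and solve. The span of the $\sigma_w$ is then stable under the $\ell_a$, hence under the equivariant parameters. So it is the whole ring, and the rank in Theorem \ref{main} shows that the $\sigma_w$ are a basis.
\end{proof}

\subsection{Grassmannians}
The ring $QH^*_{GL_n}(G(k,n))$ is generated over $H_G[q]$ by the Chern classes of $\mc S$ and $\mc Q$, subject to $c(\mc S)*c(\mc Q)=c(V)+(-1)^kq$ \cite{Kim1}. Let $h_r$ be the complete symmetric polynomials in the Chern roots $x_1,\dots,x_k$ of $\mc S^*$, with $h_r=0$ for $r<0$. Then $\ell=h_1$. Write $\det(1+yB)=\sum I_i(B)y^i$. The ideal $I_B$ sets $c_i(V)=I_i(B)h_1^i$. Eliminating $c(\mc Q)$ gives
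\[
QH^*_{\mc E_B}(G(k,n))=\C[x_1,\dots,x_k]^{S_k}[q]\Big/\Big\langle\sum_iI_i(B)\,h_1^i\,h_{r-i}+(-1)^kq\,h_{r-n}\;:\;r>n-k\Big\rangle .
\]
After $q\mapsto(-1)^kq$, this is the presentation predicted in \cite{GLS1,GLS2}.

\section{Conclusions}\label{sec:conclusion}

For tangent bundles deformed along the vector fields of a reductive group, we have constructed small quantum sheaf cohomology from stable maps and computed it from equivariant Gromov--Witten theory. On a flag variety with no special factor, this covers a full neighbourhood of the tangent bundle in its moduli.

Three questions are not settled here. First, special flag varieties may have further deformations, which by the proof of Theorem \ref{moduli} lie in copies of $V_{\theta'}$ when $G$ is simple. Second, when $X$ is not homogeneous we have used one particular extension of the induced sheaves. We have not compared it with others, such as those of linear sigma models on varieties that are not Fano. Third, a simply connected Calabi--Yau manifold has no vector fields, so the deformations of its tangent bundle are not of the form $\mc E_B$.

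\appendix
\section{The cycle class of a derived immersion}\label{app}

Let $i:M\to Z$ be a quasi-smooth closed immersion of derived Artin stacks, with normal bundle $\mc N$ of rank $c$. Locally $M$ is the derived zero locus of $c$ functions. So $i_*\mc O$ is perfect, $i^!$ commutes with base change, and $i^!V=i^*V\otimes i^!\mc O$.

For the zero section of a vector bundle, the Koszul resolution gives $i^!\mc O\cong\det\mc N[-c]$. In general, the deformation to the normal bundle \cite{KR} is a quasi-smooth closed immersion with source $M\times[\mathbb A^1/\C^*]$. It restricts to $i$ over $1$ and to the zero section of $\mc N$ over $0$. An isomorphism of line bundles over $M\times[0/\C^*]$ extends uniquely over $M\times[\mathbb A^1/\C^*]$, since an invertible graded $\mc O_M[t]$-module is freely generated by its lowest piece. We thus obtain $i^!\mc O\cong\det\mc N[-c]$, compatibly with base change. This gives Gysin maps
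\[
H^q(M,i^*V\otimes\det\mc N)\to H^{q+c}(Z,V),
\]
natural in the complex $V$. If $Z$ is smooth and proper, taking $V=K_Z$ and composing with the Serre trace gives the trace used in Definition \ref{corr}.

Define $\cl(i)\in H^c(Z,\wedge^c\LL_Z)$ to be the Gysin image of the $c$-th exterior power of the conormal map $\mc N^*\to i^*\LL_Z$. It commutes with pullback, and for smooth $M$ and $Z$ it is the usual cycle class. So if $M$ is the derived zero locus of a section of a vector bundle, then $\cl(i)$ is the top Chern class, by pullback from the origin in $[\mathbb A^c/GL_c]$.

\begin{lem}\label{cycle}
Let $Z$ be as in Section \ref{sec:bundles}, let $i$ be $G$-equivariant, and let $\cl$ be the class of $[M/G]\to[Z/G]$. Then $\int_Z\gamma\cdot\cl=\int_{[M]^{\vir}}\gamma$ for all $\gamma\in H_G^*(Z)$.
\end{lem}

\begin{proof}
Both sides are determined by their restrictions to a maximal torus. Their coefficients are then ordinary integrals over the associated bundles with fibres $Z$ and $M$ over products of projective spaces. So we may assume that $G$ is trivial.

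Let $M'$ be the classical truncation of $M$, and let $C\subset\mc N|_{M'}$ be its normal cone in $Z$. Let $\mc Q$ be the universal quotient bundle on $\PP(\mc N\oplus\mc O)$. The virtual class is the intersection of $C$ with the zero section \cite{BF}. By \cite[Proposition 3.3]{Ful},
\begin{equation}\label{cone}
\int_{[M]^{\vir}}\gamma=\int_{[\PP(C\oplus\mc O)]}\gamma\cdot c_c(\mc Q).
\end{equation}

Let $\widetilde Z$ be the derived blow-up of $Z\times\PP^1$ along $M\times0$ \cite{KR}. It contains $M\times\PP^1$ as a quasi-smooth closed substack, with cycle class $\zeta$. Over $1$, the class $\zeta$ restricts to $\cl(i)$. The fibre over $0$ is the union of $\PP(\mc N\oplus\mc O)$ and the blow-up of $Z$ along $M$. On the first part, $M$ is the zero locus of a section of $\mc Q$, so $\zeta$ restricts to $c_c(\mc Q)$. The second part misses $M\times\PP^1$, so there $\zeta$ restricts to zero.

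The classical blow-up of $Z\times\PP^1$ along $M'\times0$ maps to $\widetilde Z$. Its fibre over $0$ is the cycle $[\PP(C\oplus\mc O)]+[\mathrm{Bl}_{M'}Z]$. Pull $\gamma\cdot\zeta$ back to a resolution of this classical blow-up that is an isomorphism away from the fibre over $0$. The fibres over $1$ and $0$ are homologous. The integral over the first is $\int_Z\gamma\cdot\cl(i)$. By the projection formula, the integral over the second is the right side of \eqref{cone}.
\end{proof}

\end{document}
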